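# Expanding gas in a physical vacuum: a short proof by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parmeshwar, Hadžić and Jang proved that a ball of polytropic gas with small density, a physical vacuum boundary and velocity close to $x$ expands for all time. We give a short, self-contained proof. Cauchy's vorticity formula turns the equations into a symmetric hyperbolic system whose spatial part is a fixed linear operator that preserves polynomials. One energy estimate for polynomial Galerkin approximations then produces the global solution. No local well-posedness theorem and no high-order vorticity estimate is needed.

## 1. Introduction

### The theorem

A gas with pressure $\rho^\gamma$, $\gamma>1$, initially fills the unit ball $B\subset\mathbb R^3$ and is surrounded by vacuum. Put
$$\alpha=\frac1{\gamma-1},\qquad \beta=\frac3\alpha,\qquad \sigma_1=\min(\beta,2),\qquad \sigma_2=\beta-\sigma_1 .$$
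The initial density is $(\delta W)^\alpha$ and the initial velocity is $x+v_0(x)$. Write the flow map as $(1+t)\zeta$ with $\zeta=x+\theta$, and set $\tau=\log(1+t)$, $G=\nabla\zeta$, $J=\det G$. The Lagrangian Euler equations are
$$\delta^{-1}e^{\beta\tau}W^\alpha(\theta_{\tau\tau}+\theta_\tau)+\operatorname{div}\big(W^{1+\alpha}J^{-1/\alpha}G^{-T}\big)=0,\qquad (\theta,\theta_\tau)|_{\tau=0}=(0,v_0). \tag{1}$$
Here $(\nabla f)_{ik}=\partial_kf^i$, and the divergence acts on rows. A solution is *classical* if $\zeta\in C_\tau C^3(\bar B)\cap C^2_\tau C^1(\bar B)$ and $J>0$. We write
$$\nabla_\zeta f=\nabla f\,G^{-1},\qquad \operatorname{div}_\zeta f=\operatorname{tr}\nabla_\zeta f,\qquad \operatorname{Curl}_\zeta f=\nabla_\zeta f-(\nabla_\zeta f)^T,$$
and omit the subscript when $\zeta=x$.

We recall the norms of [PHJ]. Let $\Lambda=x\cdot\nabla$, $R_{ij}=x_i\partial_j-x_j\partial_i$ and $R^\ell=R_{12}^{\ell_1}R_{13}^{\ell_2}R_{23}^{\ell_3}$. Fix a smooth cutoff $0\le\psi\le1$ that vanishes near $0$ and equals $1$ near $\partial B$. Define
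$$\|f\|_{\mathcal X^N}^2=\sum_{j+|\ell|\le N}\int_B\psi W^{\alpha+j}|\Lambda^jR^\ell f|^2+\sum_{|\ell|\le N}\int_B(1-\psi)W^\alpha|\partial^\ell f|^2,$$
$$\|f\|_{\mathcal Y^N(\mathscr D)}^2=\sum_{j+|\ell|\le N}\int_B\psi W^{1+\alpha+j}J^{-1/\alpha}|\mathscr D\Lambda^jR^\ell f|^2+\sum_{|\ell|\le N}\int_B(1-\psi)W^{1+\alpha}J^{-1/\alpha}|\mathscr D\partial^\ell f|^2,$$
$$\mathscr S_N(\tau)=\sup_{0\le\tau'\le\tau}\Big[\frac{e^{\sigma_1\tau'}}{\delta}\|\theta_\tau\|^2_{\mathcal X^N}+\|\theta\|^2_{\mathcal X^N}+e^{-\sigma_2\tau'}\Big(\|\theta\|^2_{\mathcal Y^N(\nabla_\zeta)}+\frac1\alpha\|\theta\|^2_{\mathcal Y^N(\operatorname{div}_\zeta)}\Big)\Big].$$

**Theorem.** *Let $\gamma>1$ and let $N\ge2\lceil\alpha\rceil+11$ be an integer. Suppose that $W/(1-|x|)$ lies between two positive constants and is smooth near $\partial B$, and that $\nabla W\in\mathcal X^N$. There are $\varepsilon_0,C>0$ with the following property. If $0<\delta\le\varepsilon_0$ and*
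$$\delta^{-1}\|v_0\|^2_{\mathcal X^N}+\|v_0\|^2_{\mathcal Y^N(\operatorname{Curl})}\le\varepsilon\le\varepsilon_0, \tag{2}$$
*then (1) has a unique global classical solution, and there is $\theta_\infty\in\mathcal X^N$ such that for all $\tau\ge0$*
$$\mathscr S_N(\tau)\le C(\varepsilon+\delta),\qquad \|\theta(\tau)-\theta_\infty\|_{\mathcal X^N}\le C\sqrt{\delta(\varepsilon+\delta)}\;e^{-\sigma_1\tau/2}. \tag{3}$$
*The function $\mathscr S_N$ is continuous.*

The left side of (2), in which $J=1$, is the quantity $\mathscr S_N(0)+\mathscr C_N(0)$ of [PHJ].

### Earlier work

Serre [Se] and Grassin [G] constructed global expanding flows with smooth sound speed. In a physical vacuum, local well-posedness is due to Coutand–Shkoller [CS] and Jang–Masmoudi [JM], and at low regularity to Ifrim–Tataru [IT]. Sideris [Si] found global affine solutions. Their stability was proved by Hadžić–Jang [HJ] for $\gamma\le5/3$ and by Shkoller–Sideris [SS] for all $\gamma>1$.

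Parmeshwar, Hadžić and Jang removed the affine background. Their main theorem [PHJ, Theorem 4.1] is the existence statement above with $N\ge2\lceil\alpha\rceil+12$, the bound $\mathscr S_N\le C(\varepsilon+\sqrt\delta)$, and convergence to $\theta_\infty$ stated without a rate. Theirs is the only proof I know. It occupies a paper of about sixty pages and takes local existence from an adaptation of [JM]. Its energy identity contains the curl with the wrong sign, which forces a second hierarchy of estimates for the vorticity. The recent relativistic analogue [DHL], in spherical symmetry, also combines weighted a priori estimates with an existing local theory.

### What is new

The improvements in the statement are minor. The contribution is the proof, which rests on two observations.

1. **Symmetrization.** Inserting Cauchy's formula into the evolution equation for the stress gives a symmetric hyperbolic system with positive energy. The initial vorticity is only a source term.
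2. **Polynomial approximation.** After factoring $W=(1-|x|^2)\phi$, the spatial operator is linear and independent of $W$. Projection onto polynomials commutes with all the derivatives in the energy. Hence the a priori estimate is also the existence proof.

We use only textbook tools, such as Sobolev embedding, Gronwall's inequality, compactness and the existence theorem for ODEs.

Several ingredients are borrowed. The rule of one extra weight per normal derivative, and the cancellation behind Lemma 4, come from [JM, HJ]. The time weights, and the control of lower norms by integration in time, come from [SS, PHJ]. Compactifying time goes back to [Se]. Lemma 5(a) is a known property of orthogonal polynomials on the ball; see [F]. The energy method for symmetric systems is classical [M], and solving a reduced system before propagating its constraint is familiar from general relativity.

## 2. Calculus on the ball

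Constants in $\lesssim$ depend only on $\gamma,N,W,\psi$ and the exponents involved. Let $w=1-|x|^2$, and let $L^2_\mu$ have inner product $\langle f,g\rangle_\mu=\int_Bw^\mu f\cdot g$. Matrices carry the Euclidean inner product.

A *word* $\Gamma$ is a product, in any order and possibly empty, of the letters $\partial_1,\partial_2,\partial_3,R_{12},R_{13},R_{23}$. Its length is $|\Gamma|$, and **$a=a(\Gamma)$ always denotes the number of letters $\partial_i$ in it**. Define the Hilbert spaces
$$\|f\|^2_{H^k_\mu}=\sum_{|\Gamma|\le k}\|\Gamma f\|^2_{L^2_{\mu+a}},\qquad X^k=H^k_\alpha,\qquad Z^k=H^k_{\alpha+1}.$$
By definition $X^k\subset Z^k$ and $\|\nabla f\|_{Z^{k-1}}\le\|f\|_{X^k}$. Put $m=\lceil\alpha\rceil+5$, so that $N\ge2m+1$.

**Lemma 1 (comparison of norms).** *The norms of $\mathcal X^N$ and $X^N$ are equivalent. If $|G-I|\le\frac12$, then*
$$\|f\|_{\mathcal Y^N(\nabla_\zeta)}+\|f\|_{\mathcal Y^N(\operatorname{div}_\zeta)}\lesssim\|\nabla f\|_{Z^N},\qquad \|\operatorname{Curl}f\|_{Z^N}\lesssim\|f\|_{\mathcal Y^N(\operatorname{Curl})}+\|f\|_{X^N}.$$

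*Proof.* The weights $W$ and $w$ are comparable, and both are comparable to $1$ on $\operatorname{supp}(1-\psi)$. The operator $\Lambda^j$ is a combination of the $x^\ell\partial^\ell$ with $|\ell|\le j$. Conversely, $|x|^2\partial_i=x_i\Lambda+\sum_jx_jR_{ji}$, the $R_{ij}$ commute with $\Lambda$, and their span is closed under commutators. So on $\operatorname{supp}\psi$ every word $\Gamma$ is a combination, with bounded coefficients, of the $\Lambda^jR^\ell$ with $j\le a$ and $j+|\ell|\le|\Gamma|$. This proves the equivalence, and also its analogue with $\alpha+1$ in place of $\alpha$.

The commutator $[\partial_i,\Lambda^jR^\ell]$ is a combination of operators $\Lambda^{j'}R^{\ell'}\partial_k$ with $j'\le j$ and $j'+|\ell'|<j+|\ell|$. Thus moving $\nabla$ past $\Lambda^jR^\ell$ in a $\mathcal Y^N$ norm costs $O(\|\nabla f\|_{Z^{N-1}})$. Both inequalities follow. ∎

We need Hardy's inequality:
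$$\|f\|_{L^2_\mu}\lesssim\|f\|_{L^2_{\mu+2}}+\|\nabla f\|_{L^2_{\mu+2}}\qquad(\mu>-1). \tag{4}$$
To prove it, note that for $r<1$ the divergence theorem gives
$$0\le\int_{|x|<r}\operatorname{div}(xw^{\mu+1}f^2)=\int_{|x|<r}\Big((2\mu+5)w^{\mu+1}f^2+2w^{\mu+1}f\,x\cdot\nabla f-2(\mu+1)w^\mu f^2\Big).$$
Apply Cauchy–Schwarz to the first two terms and let $r\to1$.

**Lemma 2 (embeddings).** *For $\mu\in\{\alpha,\alpha+1\}$, the space $H^{N-1}_\mu$ embeds in $C^3(\bar B)$, and*
$$\|w^{a/2}\Gamma f\|_{L^\infty}\lesssim\|f\|_{H_\mu^{|\Gamma|+m}}. \tag{5}$$

*Proof.* Let $\nu\ge0$, $k\ge j$ and $k\ge\mu'-\nu+2j$. Applying (4) $k-j$ times gives
$$\sum_{i\le j}\|\nabla^ig\|_{L^2_\nu}\lesssim\sum_{i\le k}\|\nabla^ig\|_{L^2_{\nu+2(k-j)}}\lesssim\|g\|_{H^k_{\mu'}}.$$
Since $N-1\ge\mu+10$, the case $j=5$, $\nu=0$ gives $H^{N-1}_\mu\subset H^5(B)\subset C^3(\bar B)$.

For (5), apply the embedding $H^2\subset L^\infty$ to $g=\Gamma f$ on the ball of radius $\max(|x|,\frac12)$ about $0$. On this ball $w\ge\frac34w(x)$, so $w(x)^{a/2}|g(x)|\lesssim\sum_{i\le2}\|\nabla^ig\|_{L^2_a}$. Now take $j=2$, $\nu=a$, $\mu'=\mu+a$ and $k=m\ge\mu+4$. ∎

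**Lemma 3 (products).** *Let $\mu\in\{\alpha,\alpha+1\}$, $1\le k\le N$ and $|\Gamma|\le k$. Then $[\Gamma,f]g=\Gamma(fg)-f\Gamma g$ satisfies*
$$\|[\Gamma,f]g\|_{L^2_{\mu+a}}\lesssim\|f\|_{H_\mu^{\max(k,N-1)}}\|g\|_{H^{k-1}_\mu}. \tag{6}$$
*In particular $H^{N-1}_\mu$ and $H^N_\mu$ are algebras. If $f$ takes values in a compact set near which $\Phi$ is smooth, then*
$$\|\Phi(f)\|_{H^k_\mu}\le C(1+\|f\|_{H^k_\mu}), \tag{7}$$
*where $C$ depends on $\Phi$, the compact set and a bound for $\|f\|_{H^{N-1}_\mu}$.*

*Proof.* The commutator is a sum of terms $\Gamma'f\,\Gamma''g$, where $\Gamma',\Gamma''$ are complementary subwords of $\Gamma$ and $|\Gamma'|\ge1$. Split the weight using $a=a(\Gamma')+a(\Gamma'')$. If $|\Gamma'|\le m$, apply (5) to $f$, using $2m\le N-1$. Otherwise $|\Gamma''|+m\le k-1$, and we apply (5) to $g$.

Likewise, $\Gamma\Phi(f)$ is a sum of terms $\Phi^{(j)}(f)\,\Gamma_1f\cdots\Gamma_jf$. Apart from a longest one, each $\Gamma_i$ has length at most $\lfloor N/2\rfloor\le N-1-m$. Apply (5) to those factors. ∎

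Put $D_i^\mu=w\partial_i-2(\mu+1)x_i$. For a matrix field $q$ define
$$\mathcal D_\mu q=w^{-\mu}\operatorname{div}(w^{\mu+1}q),\qquad\text{that is,}\qquad(\mathcal D_\mu q)_i=\sum_kD^\mu_kq_{ik}.$$
Write $\mathcal D=\mathcal D_\alpha$.

**Lemma 4 (the spatial operator).** *If $\mu>0$, $v,\mathcal D_\mu q\in L^2_\mu$ and $q,\nabla v\in L^2_{\mu+1}$, then*
$$\langle\mathcal D_\mu q,v\rangle_\mu+\langle q,\nabla v\rangle_{\mu+1}=0. \tag{8}$$
*Moreover $\|\mathcal Dq\|_{X^{N-1}}\lesssim\|q\|_{Z^N}$, and for $|\Gamma|\le N$,*
$$\|\Gamma\mathcal Dq-\mathcal D_{\alpha+a}\Gamma q\|_{L^2_{\alpha+a}}\lesssim\|q\|_{Z^N},\qquad\|[\Gamma,\nabla]v\|_{L^2_{\alpha+1+a}}\lesssim\|v\|_{X^N}. \tag{9}$$

*Proof.* Identity (8) holds with $\chi(w/\lambda)v$ in place of $v$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The term containing $\chi'$ is $O(\int_{w<\lambda}w^\mu|q||v|)$. It tends to $0$ with $\lambda$, because $v\in L^2_{\mu-1}$ by (4).

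Direct computation gives
$$[R_{ij},\partial_k]=\delta_{jk}\partial_i-\delta_{ik}\partial_j,\qquad [R_{ij},D^\mu_k]=\delta_{jk}D_i^\mu-\delta_{ik}D_j^\mu,$$
$$\partial_jD_i^\mu=D_i^{\mu+1}\partial_j+2R_{ij}-2(\mu+1)\delta_{ij}.$$
By the first identity, $[\Gamma,\partial_k]$ is a combination of words of length $|\Gamma|$ with $a+1$ letters $\partial_i$. This proves the second bound in (9).

By the other two identities and induction on $|\Gamma|$, the operator $\Gamma D_i^\alpha-D_i^{\alpha+a}\Gamma$ is a constant-coefficient combination of

- words $\Gamma'$ with $|\Gamma'|\le|\Gamma|$ and $a(\Gamma')=a-1$;
- operators $D_j^{\alpha+a}\Gamma'$ with $|\Gamma'|<|\Gamma|$ and $a(\Gamma')=a$.

Terms of the first kind map $Z^N$ to $L^2_{\alpha+a}$ by definition. For the second kind, (4) gives
$$\|D_j^{\alpha+a}\Gamma'q\|_{L^2_{\alpha+a}}\lesssim\|\Gamma'q\|_{L^2_{\alpha+a+2}}+\|\nabla\Gamma'q\|_{L^2_{\alpha+a+2}}\lesssim\|q\|_{Z^{|\Gamma'|+1}}.$$
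This proves (9). Taking $\Gamma'=\Gamma$ of length at most $N-1$ in the last display, and using (9), bounds $\mathcal Dq$ in $X^{N-1}$. ∎

Let $\mathcal P_n$ denote the polynomials in $x$ of degree at most $n$, with values in the relevant vector space. Set $\mathcal P_n=\{0\}$ for $n<0$.

**Lemma 5 (polynomials).** *Let $\mu\in\{\alpha,\alpha+1\}$ and $z\in\mathcal P_n$.*

*(a) If $f\in H^k_\mu$ and $f\perp\mathcal P_n$ in $L^2_\mu$, then $\langle\Gamma f,\Gamma z\rangle_{\mu+a}=0$ for all $|\Gamma|\le k$. In particular, the $L^2_\mu$-orthogonal projection onto $\mathcal P_n$ does not increase the $H^k_\mu$ norm.*

*(b) Let $S,f\in H^{N-1}_\mu$, where $S$ is a uniformly positive definite matrix field. If $Sz-f\perp\mathcal P_n$ in $L^2_\mu$, then $\|z\|_{H^{N-1}_\mu}\le C\|f\|_{H^{N-1}_\mu}$. The constant depends on $\|S\|_{H^{N-1}_\mu}$ and the lower bound of $S$, but not on $n$.*

*Proof.* (a) A rotation $R_{ij}$ is antisymmetric for every radial weight and does not raise degrees. By (8), $\langle\partial_ig,y\rangle_{\nu+1}=-\langle g,D_i^\nu y\rangle_\nu$ for $\nu>0$, $g\in H^1_\nu$ and polynomial $y$. The operator $D_i^\nu$ raises degrees by at most one. By induction on $|\Gamma|$, therefore, $\Gamma f\perp\mathcal P_{n-a}$ in $L^2_{\mu+a}$. Finally, $\Gamma z\in\mathcal P_{n-a}$.

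(b) By (a), $\langle S\Gamma z,\Gamma z\rangle_{\mu+a}=\langle\Gamma f-[\Gamma,S]z,\Gamma z\rangle_{\mu+a}$. Hence (6) gives $\|z\|_{H^k_\mu}\le C(\|f\|_{H^k_\mu}+\|z\|_{H^{k-1}_\mu})$ for $k\le N-1$, with no last term when $k=0$. Induct on $k$. ∎

## 3. The symmetric hyperbolic system

Write $W=w\phi$. The function $\phi$ lies between two positive constants, is smooth near $\partial B$, and belongs to $H^{N+1}_{\rm loc}(B)$. Hence $\phi\in X^N$.

Use the time $s=1-e^{-\tau}=t/(1+t)\in[0,1)$, denote $\partial_s$ by a dot, and put $v=\dot\zeta$. Then $\theta_\tau=(1-s)v$ and $\theta_{\tau\tau}+\theta_\tau=(1-s)^2\dot v$. Equation (1) becomes
$$\phi^\alpha\dot v+c^2\,\mathcal D(pG^{-T})=0,\qquad p=\phi^{1+\alpha}J^{-1/\alpha},\qquad c^2=\delta(1-s)^{\beta-2}, \tag{10}$$
with $(\zeta,v)|_{s=0}=(x,v_0)$.

Let $\omega=\operatorname{Curl}v_0$. Define a matrix $Q$ and an operator $\mathbb A$ on $3\times3$ matrices by
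$$Q=p\,G^{-T}\omega\,G^{-1}G^{-T},\qquad \mathbb AM=p\Big(MG^{-1}+\frac1\alpha\operatorname{tr}(MG^{-1})I\Big)G^{-T}.$$
The operator $\mathbb A$ is symmetric and positive definite, because
$$\mathbb AM\cdot M'=p\Big((MG^{-1})\cdot(M'G^{-1})+\frac1\alpha\operatorname{tr}(MG^{-1})\operatorname{tr}(M'G^{-1})\Big).$$
Now treat the velocity $v$, the stress $P$ and the matrix $G$ as independent unknowns, with $J,p,Q,\mathbb A$ computed from $G$:
$$\phi^\alpha\dot v+c^2\mathcal DP=0,\qquad \dot P+\mathbb A\nabla v=Q,\qquad \dot G=\nabla v, \tag{11}$$
with $(v,P,G)|_{s=0}=(v_0,\phi^{1+\alpha}I,I)$.

**Proposition 6.** *A classical solution of (10) solves (11) with $P=pG^{-T}$. Conversely, let $(v,P,G)\in C^1([0,1);C^2(\bar B))$ solve (11) with $\det G>0$. Then $\zeta=x+\int_0^sv$ is a classical solution of (10), and $\nabla\zeta=G$.*

*Proof.* In the converse, $\nabla\zeta=G$ follows from $\dot G=\nabla v$. In either direction, put
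$$L=\nabla v\,G^{-1},\qquad K=L-L^T-G^{-T}\omega G^{-1}.$$
The matrix $K$ is antisymmetric and vanishes at $s=0$. Cauchy's vorticity formula is the statement $K=0$.

Differentiating $G^TKG=G^T\nabla v-(\nabla v)^TG-\omega$ and using $\dot G=\nabla v=LG$, we find
$$\dot K+L^TK+KL=\operatorname{Curl}_\zeta\dot v. \tag{12}$$
Also $\partial_s(pG^{-T})=-p\big(L^T+\alpha^{-1}(\operatorname{tr}L)I\big)G^{-T}$. Substituting $L^T=L-G^{-T}\omega G^{-1}-K$ gives
$$\partial_s(pG^{-T})+\mathbb A\nabla v=Q+pKG^{-T}. \tag{13}$$
Piola's identity $\operatorname{div}(JG^{-T})=0$ shows that $\phi^{-\alpha}\mathcal D(pG^{-T})=(1+\alpha)G^{-T}\nabla(WJ^{-1/\alpha})$. Since $G^T(\operatorname{Curl}_\zeta f)G=\operatorname{Curl}(G^Tf)$ for every vector field $f$, we get
$$\operatorname{Curl}_\zeta\big(\phi^{-\alpha}\mathcal D(pG^{-T})\big)=0. \tag{14}$$

If (10) holds, then (12) and (14) give $K=0$, and (13) gives (11).

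Conversely, assume (11). Put $E=P-pG^{-T}$ and $e=\phi^{-\alpha}\mathcal DE$. Both vanish at $s=0$. By (12)–(14),
$$\dot E=-pKG^{-T},\qquad \phi^\alpha\dot e=-\mathcal D(pKG^{-T}),\qquad \dot K+L^TK+KL=-c^2\operatorname{Curl}_\zeta e .$$
By (8) and the antisymmetry of $K$,
$$\langle\phi^\alpha\dot e,e\rangle_\alpha=\langle pK,\nabla_\zeta e\rangle_{\alpha+1}=\tfrac12\langle pK,\operatorname{Curl}_\zeta e\rangle_{\alpha+1}.$$
The terms containing $\operatorname{Curl}_\zeta e$ therefore cancel in the derivative of
$$\mathcal I=2c^2\langle\phi^\alpha e,e\rangle_\alpha+\langle pK,K\rangle_{\alpha+1}.$$
What remains is $\dot{\mathcal I}\le C_T\mathcal I$ on each $[0,T]$ with $T<1$. Since $\mathcal I(0)=0$, we obtain $K=0$. Hence $E=0$, and (10) holds. ∎

To symmetrize (11), let $\mathbb H=\mathbb A^{-1}$ and define, on pairs of matrices,
$$\mathbb S=\begin{pmatrix}\mathbb H+\mathbb H^2&\mathbb H\\ \mathbb H&\mathrm{Id}\end{pmatrix}.$$
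This operator is symmetric. It is positive definite because its quadratic form at $(M,M')$ is $\mathbb HM\cdot M+|\mathbb HM+M'|^2$. It also satisfies
$$\mathbb S(\mathbb AM,-M)=(M,0).$$

Put $q=P-\phi^{1+\alpha}I$ and $U=(q,G-I)$. Multiplying the last two equations of (11) by $\mathbb S$ gives the equivalent system
$$\boxed{\ \phi^\alpha\dot v+c^2\mathcal Dq=-c^2f_0,\qquad \mathbb S\dot U+(\nabla v,0)=F,\qquad (v,U)|_{s=0}=(v_0,0).\ } \tag{15}$$
Here $F=\mathbb S(Q,0)$ and $f_0=\mathcal D(\phi^{1+\alpha}I)=(1+\alpha)\phi^\alpha\nabla W$. We will use only the following facts about (15).

- $\mathbb S$ is a smooth, symmetric, positive definite function of $(\phi,G)$.
- $F$ is linear in $\omega$, with coefficients smooth in $(\phi,G)$.
- $\phi^\alpha,f_0\in X^N$, by Lemmas 1 and 3.
- $\|v_0\|_{X^N}+\|\omega\|_{Z^{N-1}}\lesssim\sqrt{\delta\varepsilon}$ and $\|\omega\|_{Z^N}\lesssim\sqrt\varepsilon$, by (2) and Lemma 1, taking $\varepsilon_0\le1$.

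## 4. Global existence

Factor $c=b\kappa$, where
$$b=\sqrt\delta\,(1-s)^{\sigma_1/2-1},\qquad\kappa=(1-s)^{\sigma_2/2}.$$
Then $b\ge\sqrt\delta$ is nondecreasing, $\kappa\le1$ is nonincreasing, and
$$\int_s^1b=\frac{2\sqrt\delta}{\sigma_1}(1-s)^{\sigma_1/2}. \tag{16}$$
The smallness of this integral is what allows a local existence argument to reach $s=1$.

### Step 1. Approximation

Seek $v(s),U(s)\in\mathcal P_n$ such that the residuals
$$r_1=\phi^\alpha\dot v+c^2(\mathcal Dq+f_0),\qquad r_2=\mathbb S\dot U+(\nabla v,0)-F$$
are orthogonal to $\mathcal P_n$ in $L^2_\alpha$ and $L^2_{\alpha+1}$ respectively. Let $U(0)=0$, and let $v(0)$ be the $L^2_\alpha$-projection of $v_0$. Since $\phi^\alpha$ and $\mathbb S$ are positive definite, this is a smooth ODE for the coefficients as long as $\sup|G-I|<1$.

Define
$$\mathcal E=\sum_{|\Gamma|\le N}\Big(b^{-2}\langle\phi^\alpha\Gamma v,\Gamma v\rangle_{\alpha+a}+\kappa^2\langle\mathbb S\,\Gamma U,\Gamma U\rangle_{\alpha+1+a}\Big).$$
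By Lemma 5(a), $\mathcal E(0)\lesssim\varepsilon$. By Lemma 2 we can fix $\eta\in(0,1]$ so that $\|U\|_{Z^{N-1}}\le\eta$ implies $|G-I|\le\frac12$. We work on a time interval starting at $0$ on which
$$\mathcal E\le1,\qquad\|U\|_{Z^{N-1}}\le\eta. \tag{17}$$
All implicit constants below are independent of $n,s,\delta,\varepsilon$.

### Step 2. The energy estimate

Under (17), $\mathbb S$ is uniformly positive definite. Thus
$$\|v\|_{X^N}\lesssim b\sqrt{\mathcal E},\qquad\|U\|_{Z^N}\lesssim\kappa^{-1}\sqrt{\mathcal E}.$$
Lemma 3 gives
$$\|\mathbb S\|_{Z^{N-1}}\lesssim1,\qquad\|\mathbb S\|_{Z^N}\lesssim\kappa^{-1},\qquad\|F\|_{Z^{N-1}}\lesssim b,\qquad\|F\|_{Z^N}\lesssim\kappa^{-1}\sqrt\varepsilon .$$
Lemmas 5(b) and 4 then bound the time derivatives:
$$\|\dot v\|_{X^{N-1}}\lesssim c^2(1+\|q\|_{Z^N})\lesssim b^2,\qquad\|\dot U\|_{Z^{N-1}}\lesssim\|v\|_{X^N}+\|F\|_{Z^{N-1}}\lesssim b. \tag{18}$$
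In particular $\|\dot{\mathbb S}\|_{L^\infty}\lesssim b$.

For $|\Gamma|\le N$, write
$$\Gamma r_1=\phi^\alpha\Gamma\dot v+c^2\mathcal D_{\alpha+a}\Gamma q+\xi_1,\qquad\Gamma r_2=\mathbb S\,\Gamma\dot U+(\nabla\Gamma v,0)+\xi_2, \tag{19}$$
where
$$\xi_1=[\Gamma,\phi^\alpha]\dot v+c^2(\Gamma\mathcal Dq-\mathcal D_{\alpha+a}\Gamma q+\Gamma f_0),\qquad \xi_2=[\Gamma,\mathbb S]\dot U+([\Gamma,\nabla]v,0)-\Gamma F.$$
By (6), (9) and the bounds above,
$$\|\xi_1\|_{L^2_{\alpha+a}}\lesssim b^2,\qquad\|\xi_2\|_{L^2_{\alpha+1+a}}\lesssim\kappa^{-1}(b+\sqrt\varepsilon). \tag{20}$$

By Lemma 5(a),
$$b^{-2}\langle\Gamma r_1,\Gamma v\rangle_{\alpha+a}+\kappa^2\langle\Gamma r_2,\Gamma U\rangle_{\alpha+1+a}=0 .$$
Insert (19). Since $b^{-2}c^2=\kappa^2$, the two highest-order spatial terms add up to
$$\kappa^2\big(\langle\mathcal D_{\alpha+a}\Gamma q,\Gamma v\rangle_{\alpha+a}+\langle\nabla\Gamma v,\Gamma q\rangle_{\alpha+1+a}\big),$$
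which vanishes by (8). Because $b^{-2}$ and $\kappa^2$ are nonincreasing, summing over $\Gamma$ and using (20) gives
$$\dot{\mathcal E}\lesssim\|v\|_{X^N}+\kappa(b+\sqrt\varepsilon)\|U\|_{Z^N}+\kappa^2\|\dot{\mathbb S}\|_{L^\infty}\|U\|_{Z^N}^2\lesssim(b+\sqrt\varepsilon)\sqrt{\mathcal E}.$$
Integrate this inequality and the second bound in (18). By (16),
$$\mathcal E\lesssim\varepsilon+\delta,\qquad\|U\|_{Z^{N-1}}\lesssim\sqrt\delta. \tag{21}$$
For small $\varepsilon_0$, these bounds strictly improve (17). On each $[0,T]$ with $T<1$, they also confine the coefficients to a compact subset of the domain of the ODE. By continuity, every approximation exists on $[0,1)$ and satisfies (18) and (21) there.

### Step 3. The limit

By (18) and Lemma 2, on each $[0,T]$ the approximations are uniformly bounded and uniformly Lipschitz in $s$ with values in $C^3(\bar B)$. By Arzelà–Ascoli, a subsequence converges in $C([0,T];C^2(\bar B))$ for every $T<1$. Its time derivatives converge weak-$*$ in $L^\infty((0,T)\times B)$.

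The residuals of the limit $(v,U)$ are therefore orthogonal to every polynomial for almost every $s$. Polynomials are dense in $L^2_\mu$, so the limit solves (15), including the initial condition. By weak lower semicontinuity, it is locally Lipschitz with values in $X^{N-1}\times Z^{N-1}$, retains the bounds $\|\dot v\|_{X^{N-1}}\lesssim b^2$ and $\|\dot U\|_{Z^{N-1}}\lesssim b$, and satisfies
$$b^{-2}\|v\|^2_{X^N}+\kappa^2\|U\|^2_{Z^N}\lesssim\varepsilon+\delta,\qquad|G-I|\le\tfrac12\qquad(0\le s<1). \tag{22}$$

In particular the limit is continuous with values in $C^3(\bar B)$. Solving (15) for the time derivatives shows that it lies in $C^1([0,1);C^2(\bar B))$. By Proposition 6, $\theta=\int_0^sv$ is a global classical solution of (1), and $\nabla\theta=G-I$. Since $|\nabla\theta|\le\frac12$ and $B$ is convex, the flow map is injective.

### Step 4. The bounds (3)

By (16) and (22), the integral $\theta_\infty=\int_0^1v\,ds$ converges in $X^N$, and
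$$\|\theta(s)\|_{X^N}\lesssim\sqrt{\delta(\varepsilon+\delta)},\qquad\|\theta(s)-\theta_\infty\|_{X^N}\lesssim\sqrt{\delta(\varepsilon+\delta)}\,(1-s)^{\sigma_1/2}.$$
Finally,
$$1-s=e^{-\tau},\qquad \delta^{-1}e^{\sigma_1\tau}\|\theta_\tau\|^2_{X^N}=b^{-2}\|v\|^2_{X^N},\qquad e^{-\sigma_2\tau}\|\nabla\theta\|^2_{Z^N}\le\kappa^2\|U\|^2_{Z^N}.$$
Lemma 1 and (22) now give (3). This completes the proof of the main theorem of [PHJ].

## 5. Uniqueness and continuity

In [PHJ] these two properties are part of the quoted local theory. They also follow from (15).

**Uniqueness.** By Proposition 6, two classical solutions on $[0,T]$ give solutions $(v_1,U_1)$ and $(v_2,U_2)$ of (15). Denote their differences by primes. Then
$$\phi^\alpha\dot v'+c^2\mathcal Dq'=0,\qquad \mathbb S_1\dot U'+(\nabla v',0)=F_1-F_2-(\mathbb S_1-\mathbb S_2)\dot U_2=O(|U'|).$$
By (8) and Gronwall's inequality, $c^{-2}\langle\phi^\alpha v',v'\rangle_\alpha+\langle\mathbb S_1U',U'\rangle_{\alpha+1}$ remains zero.

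**Continuity.** Fix $|\Gamma|\le N$ and $T<1$. By Step 3, $V=(\Gamma v,\Gamma U)$ is weakly continuous in $\mathcal H=L^2_{\alpha+a}\times L^2_{\alpha+1+a}$. Put
$$\mathbb M=\operatorname{diag}(c^{-2}\phi^\alpha,\mathbb S),\qquad\mathcal L(V_1,V_2,V_3)=(\mathcal D_{\alpha+a}V_2,\nabla V_1,0).$$
For the limit solution, (19) holds in distributions with $r_1=r_2=0$, and (20) holds for the same reasons as before. Hence
$$\partial_s(\mathbb MV)+\mathcal LV=Y\in L^\infty_{\rm loc}([0,1);\mathcal H).$$
The time averages $V_h(s)=h^{-1}\int_s^{s+h}V$ satisfy
$$\mathbb M\dot V_h+\mathcal LV_h=Y_h-\frac{\mathbb M(s+h)-\mathbb M(s)}h\,V(s+h).$$
Thus $\mathcal LV_h\in\mathcal H$, so (8) applies to $V_h-V_{h'}$. The right side converges in $L^2(0,T;\mathcal H)$ as $h\to0$, and so does $V_h$. It follows that $\langle\mathbb M(V_h-V_{h'}),V_h-V_{h'}\rangle_{\mathcal H}$ and its time derivative both tend to $0$ in $L^1(0,T)$ as $h,h'\to0$. This quantity therefore tends to $0$ uniformly.

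So $V_h$ converges in $C([0,T];\mathcal H)$, and its limit is $V$ by weak continuity. We conclude that $(v,U)\in C([0,1);X^N\times Z^N)$. By Lemma 1, $\mathscr S_N$ is continuous. ∎
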